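\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Nonexistence of odd breathers]{A short proof of local decay and
nonexistence of odd breathers for nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kowalczyk, Martel and Mu\~noz proved that odd solutions of one-dimensional
nonlinear wave equations decay locally if they stay small in the energy space.
This note gives a shorter proof, based on the conservation law for momentum and
on Hardy's inequality with a steep exponential weight. It involves no spectral
theory and no separate estimate of the nonlinearity. It also makes no use of
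smallness: every odd solution that stays bounded in the energy space decays
locally, and there is no odd breather of any size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $g\colon\R\to\R$ be an odd function of class $C^1$. We study real-valued
solutions of
\begin{equation}\label{eq}
u_{tt}-u_{xx}=g(u),\qquad t\ge0,\quad x\in\R .
\end{equation}
A \emph{global solution} is a function
$u\in C([0,\infty);H^1(\R))\cap C^1([0,\infty);L^2(\R))$ that satisfies
\eqref{eq} in the sense of distributions. It is \emph{odd} if $u(t)$ is an odd
function of $x$ for every $t$. We write
\[
G(s)=\int_0^s g,\qquad
\|(u,u_t)\|_{H^1\times L^2}^2=\int \left(u_t^2+u_x^2+u^2\right),
\]
where integrals without limits are taken over $x\in\R$.

\begin{theorem}\label{TH}
Let $u$ be an odd global solution of \eqref{eq} such that
\begin{equation}\label{bound}
K:=\sup_{t\ge0}\|(u(t),u_t(t))\|_{H^1\times L^2}<\infty .
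\end{equation}
Then, for every bounded interval $J\subset\R$,
\begin{equation}\label{decay}
\lim_{t\to+\infty}\|(u(t),u_t(t))\|_{H^1(J)\times L^2(J)}=0 .
\end{equation}
Consequently, \eqref{eq} has no odd breather.
\end{theorem}

Here a \emph{breather} is a nonzero global solution with $u(t+T,x)=u(t,x-a)$ for
some $T>0$ and $a\in\R$. This covers time-periodic solutions and their Lorentz
boosts. Periodicity up to a change of sign or a spatial reflection is included by
doubling $T$.

Kowalczyk, Martel and Mu\~noz \cite[Theorem 1.1]{KMM} obtained \eqref{decay} for
$g(u)=mu+f(u)$, where $m\in\R$, the function $f$ is odd and $C^1$, and
$|f'(u)|\lesssim|u|^{p-1}$ for $|u|<1$ and some $p>1$. They assumed
$K<\varepsilon$ for a sufficiently small $\varepsilon$. Theorem~\ref{TH} contains
their result and shows that any $\varepsilon$ will do. Examples are the cubic
Klein--Gordon equation, $g(u)=-u+u^3$, the $\phi^4$ and $\phi^6$ models, and the
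sine-Gordon equation, $g(u)=-\sin u$. The last equation has the even breathers
\[
4\arctan\Big(\frac{\beta\cos(\alpha t)}{\alpha\cosh(\beta x)}\Big),
\qquad \alpha,\beta>0,\quad \alpha^2+\beta^2=1,
\]
so the parity assumption cannot be dropped.

\medskip

The argument of \cite{KMM} rests on the functional
$\int(\psi u_x+\frac12\psi'u)u_t$, with $\psi'$ a wide bump. The correction
$\frac12\psi'u$ removes the mass $m$ from the virial identity, but it also
removes $u_t^2$ and creates a term $-\frac14\int\psi'''u^2$. Three further
arguments are then needed: a change of unknown followed by an eigenvalue count
for a Schr\"odinger operator, a weighted estimate of the nonlinearity that uses
smallness, and a second virial identity to recover $u_t$.

We omit the correction and take a \emph{narrow} bump, $\psi'=e^{-k|x|}$. The
identity then contains both $u_t^2$ and $u_x^2$ with the good sign, and its only
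other term is $G(u)=O(u^2)$. Since $u(t,0)=0$, Hardy's inequality shows that
$\int\psi'u_x^2$ dominates $\frac{k^2}{4}\int\psi'u^2$. For large $k$ this
absorbs the mass and the nonlinearity together, and none of the three arguments
is required. The two changes depend on each other: for this weight, the term
$-\frac14\int\psi'''u^2$ would cancel the gain from Hardy's inequality exactly.

\subsection{Previous results}
Breathers of \eqref{eq} are expected to be rare. Coron \cite{Coron} found a
lower bound on their period, and Denzler \cite{Denzler} showed that the
sine-Gordon family does not persist under most analytic perturbations. Soffer and
Weinstein \cite{SW} raised the question of small breathers for the cubic
Klein--Gordon equation. More recently, Gomide, Guardia, Seara and Zeng
\cite{GGSZ} excluded small single-bump breathers for generic analytic odd
nonlinearities, and Kowalczyk and Martel \cite{KM} described the possible shape
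of breathers with small energy.

The method of \cite{KMM} comes from the same authors' study of the $\phi^4$ kink
\cite{KMMkink}. Mart\'inez \cite{Martinez} adapted it to odd solutions of
Schr\"odinger and Hartree equations, keeping the spectral step and removing
smallness in defocusing cases. Palacios and Pusateri \cite{PP} used virial
estimates to control the local energy over long times in the presence of a
resonance. See \cite{Germain} for a survey of related stability results.

\medskip

The closest work is \cite{KMM}, and we keep its general plan: a monotone quantity
makes a local energy integrable in time, and a bound on the derivative of that
energy turns integrability into decay. In particular, the passage from
\eqref{int} to \eqref{decay} below is their Step~4. An integration by parts
against an exponential, like the one in Lemma~\ref{hardy}, also occurs in their
estimate of the nonlinear term.

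The other tools are classical. Weighted momentum identities go back to Morawetz
\cite{Morawetz}, and the uncorrected form \eqref{dI} is standard; see for instance
\cite[Lemma 3.1]{Wu}. Lemma~\ref{hardy} is Hardy's inequality in the variable
$e^{k|x|}$. Absorbing a bounded potential by a steep exponential weight is the
usual mechanism of Carleman estimates, and it is akin to the sidewise energy
estimates of one-dimensional control theory \cite{Zuazua,SZ}. For time-periodic
solutions, the momentum flux integrated over a period is the Hamiltonian of the
spatial dynamics used in \cite{GGSZ}. Its vanishing at $x=0$ already suggests
that odd breathers cannot exist, and we claim no priority for that consequence.

The contribution of this note is the observation that the uncorrected momentum,
with a steep weight, is monotone and controls the whole local energy of any
bounded odd solution. We are not aware of an earlier proof of \eqref{decay} along
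these lines. No result from the papers just cited is used below.

\section{Proof of the theorem}

By \eqref{bound} and the inequality $\|v\|_{L^\infty}\le\|v\|_{H^1}$, we have
$|u|\le K$. Put $M=\max_{|s|\le K}|g'(s)|$. Since $g(0)=0$,
\begin{equation}\label{M}
|g(u)|\le M|u|,\qquad 2|G(u)|\le Mu^2 .
\end{equation}
We fix
\[
k=2\sqrt{2M+1},\qquad \omega(x)=e^{-k|x|},\qquad \psi(x)=\int_0^x\omega ,
\]
so that $|\psi|\le 1/k$ and $|\omega'|=k\omega$ for $x\neq0$.

\medskip
\noindent\underline{Step 1: Momentum and energy identities.}
Define
\[
\mathcal I(t)=\int\psi\,u_tu_x,\qquad
\mathcal H(t)=\int\omega\left(u_t^2+u_x^2+u^2\right).
\]
For a smooth solution, \eqref{eq} gives
\begin{equation}\label{local}
\begin{aligned}
\partial_t(u_tu_x)&=\tfrac12\partial_x\left(u_t^2+u_x^2\right)+g(u)u_x,\\
\partial_t\left(u_t^2+u_x^2+u^2\right)
&=2\partial_x(u_tu_x)+2\left(u+g(u)\right)u_t .
\end{aligned}
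\end{equation}
Multiply the first line by $\psi$ and the second by $\omega$, and integrate by
parts. Since $g(u)u_x=\partial_xG(u)$, the result is
\begin{align}
\mathcal I'&=-\frac12\int\omega\left(u_t^2+u_x^2+2G(u)\right),\label{dI}\\
\mathcal H'&=2\int\omega\left(u+g(u)\right)u_t-2\int\omega'u_tu_x .\label{dH}
\end{align}

These identities hold in the energy space by the usual regularization. Indeed,
let $\rho_\delta$ be a mollifier in $x$. The function $u^\delta=\rho_\delta*u$
lies in $C^1_tH^2_x\cap C^2_tL^2_x$ and satisfies \eqref{local} with $g(u)$
replaced by $\rho_\delta*g(u)$. Integrate against the bounded Lipschitz weights
$\psi$ and $\omega$, move the outer $\partial_x$ onto the weights, and integrate
over a compact time interval. As $\delta\to0$, the mollifications of
$u,u_t,u_x,g(u)\in C_tL^2_x$ converge in $L^2$, uniformly on that interval. In
the limit, $\int\psi g(u)u_x=-\int\omega G(u)$ because $G(u(t))\in W^{1,1}(\R)$.
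This gives \eqref{dI} and \eqref{dH} in integrated form. Their right-hand sides
are continuous in $t$, so $\mathcal I$ and $\mathcal H$ are $C^1$.

\medskip
\noindent\underline{Step 2: Coercivity.}
Oddness enters through the following inequality.

\begin{lemma}\label{hardy}
If $v\in H^1(\R)$ and $v(0)=0$, then
\[
\int\omega v_x^2\ge\frac{k^2}{4}\int\omega v^2 .
\]
\end{lemma}

\begin{proof}
Write $k\omega=-\sgn(x)\,\omega'$ and integrate by parts on each half-line. There
is no boundary term, since $v(0)=0$. By the Cauchy--Schwarz inequality,
\[
k\int\omega v^2=2\int\sgn(x)\,\omega\,vv_x
\le2\Big(\int\omega v^2\Big)^{1/2}\Big(\int\omega v_x^2\Big)^{1/2}.\qedhere
\]
\end{proof}

Apply the lemma to one half of the term $\int\omega u_x^2$ in \eqref{dI}. As
$k^2/8=M+\frac12$, we obtain from \eqref{M}
\begin{equation}\label{mono}
-2\mathcal I'\ge
\int\omega\Big(u_t^2+\frac12u_x^2+\Big(M+\frac12\Big)u^2-Mu^2\Big)
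\ge\frac12\mathcal H .
\end{equation}

\medskip
\noindent\underline{Step 3: End of the proof of Theorem~\ref{TH}.}
We have $|\mathcal I|\le k^{-1}\|u_t\|_{L^2}\|u_x\|_{L^2}\le K^2/(2k)$, so
integrating \eqref{mono} yields
\begin{equation}\label{int}
\int_0^\infty\mathcal H(t)\,dt\le\frac{4K^2}{k}.
\end{equation}
By \eqref{dH} and \eqref{M}, $|\mathcal H'|\le(1+M+k)\mathcal H$. Hence
$\mathcal H'$ is integrable on $[0,\infty)$, and $\mathcal H$ has a limit at
$+\infty$. By \eqref{int}, this limit is $0$. If $J\subset[-R,R]$, then
\[
\|(u(t),u_t(t))\|_{H^1(J)\times L^2(J)}^2\le e^{kR}\,\mathcal H(t)\to0,
\]
which is \eqref{decay}.

Finally, suppose that $u$ is an odd breather. Its energy norm is continuous and
periodic in time, so \eqref{bound} holds. Both $u(t)$ and $u(t,\cdot-a)$ are odd,
hence $u(t,\cdot+2a)=u(t)$. A nonzero $L^2$ function has no nonzero period, so
$a=0$. Then $\mathcal H$ is periodic and tends to $0$, which forces $u\equiv0$, a
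contradiction. \qed

\begin{remark}
The proof of \eqref{decay} uses \eqref{bound} only to define $M$ and to bound
$\|u_t\|_{L^2}\|u_x\|_{L^2}$. For the sine-Gordon equation one may take $M=1$,
and the conserved energy $\int\big(\frac12u_t^2+\frac12u_x^2+1-\cos u\big)$
supplies the second bound. Thus \eqref{decay} holds for every odd global solution
of that equation, without assuming \eqref{bound}.
\end{remark}

\end{document}
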